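\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\eqdef}{\triangleq}
\newcommand{\bch}{\mathrm{BCH}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spn}{span}

\title[The covering radius of long BCH codes over every finite field]
{The Covering Radius of Long BCH Codes over Every Finite Field,
up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

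\subjclass[2020]{94B15, 94B75, 11T71, 11G25}
\keywords{covering radius, BCH codes, non-prime alphabets, varieties over
finite fields}

\begin{document}

\begin{abstract}
Let \(q=p^k\), and let \(R\) be the covering radius of the \(q\)-ary
primitive narrow-sense BCH code of length \(q^m-1\) and designed distance
\(\delta\), where \(q\nmid\delta-1\).  We prove that
\(\delta-1\leq R\leq\delta+p(k+1)^2\) for all sufficiently large \(m\).
Thus the BCH lower bound on the covering radius is sharp over every finite
field, prime or not, up to a constant that does not depend on \(\delta\).
The same bounds hold for the lengths \((q^m-1)/N\) with \(N\) fixed.
\end{abstract}

\maketitle

\section{Introduction}

The covering radius of a code is the smallest radius for which the balls
around the codewords fill the ambient space.  For a linear code, it counts
the parity-check columns needed to express the worst syndrome.  We refer
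to~\cite{CHLL} for the general theory.  This paper concerns BCH codes whose
alphabet and designed distance are fixed while the length grows.

\begin{definition}
Let \(q=p^k\) with \(p\) prime, let \(N\mid q^m-1\), and let \(H\) be the
subgroup of index \(N\) in \(\F_{q^m}^*\).  For \(\delta\geq2\), the
narrow-sense BCH code of length \((q^m-1)/N\) and designed distance
\(\delta\) is
\[
 \bch_q(\delta,m,N)\eqdef
 \Bigl\{c\in\F_q^H:\ \sum_{x\in H}c_xx^j=0
 \text{ for }1\leq j\leq\delta-1\Bigr\}.
\]
It is \emph{primitive} when \(N=1\).  The covering radius of a linear code
\(C\subseteq\F_q^H\) is
\[
        R(C)\eqdef\max_{v\in\F_q^H}\ \min_{c\in C}\ \wt(v-c).
\]
\end{definition}

If \(q\mid\delta-1\), the last check is the \(q\)-th power of an earlier one
and can be dropped.  There is therefore no loss in assuming that
\(q\nmid\delta-1\).  The BCH bound then gives \(R\geq\delta-1\) for long
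codes, and the problem is to decide how close this is to the truth.

The binary case is classical.  Helleseth~\cite{Helleseth} and
Tiet\"av\"ainen~\cite{Tietavainen} came within an additive constant of the
lower bound.  Vl\u{a}du\c{t} and Skorobogatov~\cite{VS} showed that long
primitive binary codes attain it, and Cohen~\cite{Cohen} reduced the
required length.  Xiong, Yip, and Zullo~\cite{XYZ} recently gave a short
geometric proof that extends to generalized covering radii.  For odd prime
alphabets, the radius of a long primitive code is \(\delta-1\) or
\(\delta\).  The upper bound goes back to the thesis of
Kaipainen~\cite{Kaipainen}, which we know only through later accounts.
Franken and Cohen~\cite{FrankenCohen,Franken} adapted Cohen's method to
prime fields and obtained the value \(\delta-1\) in certain ternary cases.

For non-prime alphabets, exact radii are known for families with very few
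checks, such as Melas codes~\cite{SHOS} and antiprimitive BCH codes of
designed distance three~\cite{RYF}.  We know of no bound of the form
\(\delta+O(1)\) for general \(\delta\).  The difficulty comes from the
exponents that are divisible by \(p\) but not by \(q\).  Over a prime field
there are none.  When \(k\geq2\), they give independent checks, and these
cannot be controlled with coefficients from \(\F_p\) alone.  The binary
argument of~\cite{XYZ} spends two columns on each independent check.
Carried over directly, it gives about
\[
        2\Bigl(1-\frac1q\Bigr)\delta
\]
columns.  This is sharp for \(q=2\), but it is already \(3\delta/2\) for
\(q=4\), and it approaches \(2\delta\) as \(q\) grows.

We show that the correct leading coefficient is one for every alphabet.

\begin{theorem}
\label{thm:main}
Let \(q=p^k\), let \(\delta\geq2\) satisfy \(q\nmid\delta-1\), and let
\(N\geq1\).  Put
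\[
        \kappa\eqdef\min\bigl\{k,\ 1+\lfloor\log_p(\delta-1)\rfloor\bigr\}.
\]
There is \(m_0=m_0(q,\delta,N)\) such that
\[
        \delta-1\leq R\bigl(\bch_q(\delta,m,N)\bigr)
        \leq\delta+p(\kappa+1)^2
\]
for every \(m\geq m_0\) with \(N\mid q^m-1\).
\end{theorem}

The lower bound is standard.  The new statement is the upper bound for
\(k\geq2\).  Its additive term is independent of \(\delta\) when \(q\) is
fixed, and it is \(O(\log^2\delta)\) uniformly over all alphabets of a fixed
characteristic.  We do not determine the exact radius inside this window.

The proof reduces all syndromes to one linear dependence among the columns,
at which the Jacobian of the checks has full rank.  This step uses a smooth
rational point at infinity, as in~\cite{XYZ}.  The main task is to find such
a dependence with about \(\delta\) columns.  We sort the checks into levels
according to the power of \(p\) dividing the exponent.  A pair of nearby
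columns has two parameters, its position and its spacing.  A cluster of
\(p\) pairs therefore has \(2p\) parameters.  We use \(2p-2\) of them on the
lowest level, and we arrange that the cluster acts on the higher levels as a
single pair with the remaining two.  Iterating this construction makes the
same columns serve every level.  Nested clusters of points also underlie the
Hurwitz trees of Henrio~\cite{Henrio}, although we use no result from that
theory.

Section~\ref{sec:prelim} gives the reduction to one dependence.
Section~\ref{sec:linear} constructs the dependence in a linearized model,
and Section~\ref{sec:columns} converts it into columns.
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.  The additional
ramification argument needed in characteristic two is in
Appendix~\ref{sec:two}.

\section{Preliminaries and the reduction to one relation}
\label{sec:prelim}

In this section we rewrite the checks so that their derivatives do not
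vanish, collect the facts about rational points that we need, and remove the
syndrome from the problem.  Put
\[
        F\eqdef\F_{q^m},\qquad
        D\eqdef\delta-1,\qquad
        D_\ell\eqdef\lfloor D/p^\ell\rfloor.
\]
The phrase ``for large \(F\)'' means that \(|F|\) exceeds a bound depending
only on \(q\), \(\delta\), and \(N\).  The number of variables and the
number and degrees of the equations in every system below are bounded in
terms of these three parameters.  We use the convention \(0^0=1\).

\subsection{Levels}

Let
\[
 J\eqdef\{(\ell,j):0\leq\ell<\kappa,\ 1\leq j\leq D_\ell,\ p\nmid j\}.
\]
We call \(\ell\) the \emph{level} of \((\ell,j)\).  For \(c\in\F_q\), write
\(c^{(\ell)}\) for the unique \(p^\ell\)-th root of \(c\) in \(\F_q\).  The
map \(c\mapsto c^{(\ell)}\) is a field automorphism.  Define the
\emph{syndrome} of a word \(c\in\F_q^H\) by
\[
 \Phi(c)\eqdef\Bigl(\sum_{x\in H}c_x^{(\ell)}x^j\Bigr)_{(\ell,j)\in J}
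 \in F^J.
\]

Every integer in \([1,D]\) has a unique expression \(q^ap^\ell j\) with
\(a\geq0\) and \((\ell,j)\in J\).  For any \(c_i\in\F_q\) and \(x_i\in F\),
\begin{equation}
\label{eq:levels}
 \sum_ic_ix_i^{q^ap^\ell j}
 =\Bigl(\sum_ic_i^{(\ell)}x_i^j\Bigr)^{q^ap^\ell}.
\end{equation}
Conversely, \(p^\ell j\leq D\) for every \((\ell,j)\in J\).  Hence \(\Phi\)
is an additive map whose kernel is \(\bch_q(\delta,m,N)\).

\subsection{Rational points}

We use the Lang--Weil theorem~\cite{LangWeil} in the following form;
see~\cite{CafureMatera} for explicit constants.

\begin{lemma}[Uniform Lang--Weil estimate]
\label{lem:LW}
For every \(d\) there is \(Q(d)\) with the following property.  Let
\(|F|\geq Q(d)\), and let \(V\) be the zero set of at most \(d\) polynomials
over \(F\), of degree at most \(d\), in at most \(d\) variables.  Let \(X\)
be an absolutely irreducible component of \(V\) defined over \(F\).  If a
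polynomial \(\Psi\) over \(F\) of degree at most \(d\) does not vanish
identically on \(X\), then \(X\) has an \(F\)-rational point with
\(\Psi\neq0\).
\end{lemma}

Indeed, B\'ezout's inequality bounds the degrees of \(X\) and of
\(X\cap\{\Psi=0\}\) in terms of \(d\).  If \(r=\dim X\), then \(X\) has
\(|F|^r+O_d(|F|^{r-1/2})\) rational points, and only \(O_d(|F|^{r-1})\) of
them are zeros of \(\Psi\).

The next lemma is the argument of~\cite[Section~3]{XYZ} in a general form.

\begin{lemma}[Moving off the boundary]
\label{lem:deform}
Let \(G_1,\ldots,G_r,\Psi\in F[t,z_1,\ldots,z_n]\).  Suppose that the
\(G_i\) have a common \(F\)-rational zero with \(t=0\) at which
\(\Psi\neq0\) and the matrix \((\partial G_i/\partial z_j)\) has rank \(r\).
If \(|F|\) is large in terms of \(n\), \(r\), and the degrees, then they have
a common \(F\)-rational zero with \(t\neq0\) at which \(\Psi\neq0\) and the
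same matrix has rank \(r\).
\end{lemma}

\begin{proof}
The given point is smooth, so it lies on a unique geometric component \(X\)
of the zero set.  Frobenius fixes the point and hence fixes \(X\), which is
therefore defined over \(F\).  By the rank condition, \(t\) is part of a
system of local coordinates on \(X\), so it does not vanish identically on
\(X\).  Choose an \(r\times r\) minor \(\Theta\) that is nonzero at the
point, and apply Lemma~\ref{lem:LW} to \(t\Psi\Theta\).
\end{proof}

\begin{lemma}[Simultaneous powers]
\label{lem:powers}
Let \(p\nmid e\), let \(a_1,\ldots,a_M\in F\) be distinct, and let
\(\theta_1,\ldots,\theta_M\in F^*\).  If \(|F|\) is large in terms of \(e\)
and \(M\), there is \(\sigma\in F\) such that every
\(\theta_i(\sigma+a_i)\) is a nonzero \(e\)-th power in \(F\).
\end{lemma}

\begin{proof}
The cover \(\rho_i^e=\theta_i(\sigma+a_i)\) of the \(\sigma\)-line is totally
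ramified at \(\sigma=-a_i\), where the other \(M-1\) covers are unramified.
The curve defined by all \(M\) equations is therefore absolutely irreducible.
Apply Lemma~\ref{lem:LW} with \(\Psi=\rho_1\cdots\rho_M\).
\end{proof}

\subsection{Regular relations}

\begin{definition}
A \emph{relation of length \(w\)} is a list of pairs
\((c_i,a_i)\in\F_q^*\times F\), \(1\leq i\leq w\), such that
\[
        \sum_{i=1}^wc_ia_i^j=0\qquad(0\leq j\leq D).
\]
The \emph{locators} \(a_i\) need not be distinct or nonzero.  The relation
is \emph{regular} if the map
\[
 (x_1,\ldots,x_w)\longmapsto
 \Bigl(\sum_{i=1}^wc_i^{(\ell)}x_i^j\Bigr)_{(\ell,j)\in J}
\]
has a Jacobian matrix of rank \(|J|\) at \((a_1,\ldots,a_w)\).
\end{definition}

By~\eqref{eq:levels}, a list is a relation exactly when \(\sum_ic_i=0\) and
the displayed map vanishes at \((a_1,\ldots,a_w)\).

\begin{proposition}[One regular relation suffices]
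\label{prop:reduction}
Suppose that there is a regular relation of length \(w\) over \(F\).  If
\(|F|\) is large in terms of \(\delta\), \(N\), and \(w\), then every
\(s\in F^J\) is the syndrome of a word of weight at most \(w\).
\end{proposition}

\begin{proof}
Adding a constant to all locators preserves the relation, by the binomial
theorem.  It also preserves regularity.  Indeed, a relation fails to be
regular exactly when there are polynomials \(f_\ell\) of degree at most
\(D_\ell\), not all with zero derivative, such that
\[
        \sum_\ell c_i^{(\ell)}f_\ell'(a_i)=0\qquad(1\leq i\leq w),
\]
and this condition is invariant under translation.  Since \(N\mid q^m-1\),
we have \(p\nmid N\).  By Lemma~\ref{lem:powers}, applied to the distinct
values among the \(a_i\), we may assume that \(a_i=\alpha_i^N\) with
\(\alpha_i\in F^*\).

Now consider the system
\[
        \sum_{i=1}^wc_i^{(\ell)}z_i^{Nj}=t^{Nj}s_{\ell,j}
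        \qquad\bigl((\ell,j)\in J\bigr).
\]
It has the solution \(t=0\), \(z_i=\alpha_i\).  The Jacobian with respect to
\(z\) at this point is the Jacobian of the relation with its \(i\)-th column
multiplied by \(N\alpha_i^{N-1}\neq0\), so it has rank \(|J|\).
Lemma~\ref{lem:deform} gives a solution over \(F\) with
\(tz_1\cdots z_w\neq0\).  Place the coefficient \(c_i\) at the coordinate
\((z_i/t)^N\in H\), adding coefficients when coordinates coincide.  The
resulting word has weight at most \(w\) and syndrome \(s\).
\end{proof}

It remains to construct a regular relation of length at most
\(\delta+p(\kappa+1)^2\).

\section{A regular relation in the linearized model}
\label{sec:linear}

Two columns with locators \(y+t\lambda\) and \(y\) and with coefficients
\(\beta\) and \(-\beta\) contribute
\[
        t\lambda\,\beta^{(\ell)}jy^{j-1}+O(t^2)
\]
to the coordinate \((\ell,j)\) of the syndrome.  In this section we keep only
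the terms of first order in \(t\).  In characteristic two these depend on the
square of the locator, which we then take as the variable.

\subsection{Linearized relations}

For \(0\leq\ell<\kappa\), define a space of polynomials over \(F\) by
\[
 U_\ell\eqdef
 \begin{cases}
  \spn\{y^{j-1}:(\ell,j)\in J\},&p\text{ odd},\\
  \spn\{y^{(j-1)/2}:(\ell,j)\in J\},&p=2.
 \end{cases}
\]
A \emph{term} is a triple \((\lambda,y,v)\) consisting of an
\emph{amplitude} \(\lambda\in F^*\), a \emph{position} \(y\in F\), and a
\emph{direction} \(v=(v_0,\ldots,v_{\kappa-1})\in F^\kappa\).

\begin{definition}
Let \(0\leq\ell\leq\kappa\).  An \emph{\(\ell\)-relation} is a finite list of
terms \((\lambda_i,y_i,v_i)\) such that \(v_{i,r}=0\) for \(r<\ell\), and
\begin{equation}
\label{eq:linear-relation}
        \sum_i\lambda_iv_{i,r}\,g(y_i)=0
        \qquad(\ell\leq r<\kappa,\ g\in U_r).
\end{equation}
It is \emph{regular} if the only tuple \((g_r)_{\ell\leq r<\kappa}\) with
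\(g_r\in U_r\) and
\begin{equation}
\label{eq:linear-regular}
        \sum_rv_{i,r}\,g_r(y_i)=\sum_rv_{i,r}\,g_r'(y_i)=0
        \qquad\text{for all }i
\end{equation}
is the zero tuple.
\end{definition}

Equations indexed by \(g\in U_r\) are always imposed for \(g\) in the
monomial basis.  Since the amplitudes are nonzero, regularity says that the
equations~\eqref{eq:linear-relation} have linearly independent gradients with
respect to the amplitudes and positions.  Any list of terms with direction
zero is a regular \(\kappa\)-relation.  We shall descend from this trivial
case to \(\ell=0\), one level at a time.

\subsection{The admissible directions}

At the end, every direction must come from a coefficient in \(\F_q\).  For
\(\beta\in\F_q\), put
\[
        u(\beta)\eqdef
        \bigl(\beta^{(0)},\beta^{(1)},\ldots,\beta^{(\kappa-1)}\bigr).
\]
Fix a set \(\mathcal B\subseteq\F_q\) of \(\kappa\) elements that are
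linearly independent over \(\F_p\).  This is possible because
\(\kappa\leq k\).  For \(S\subseteq\mathcal B\), let \(L_S\) be the
\(F\)-span of the vectors \(u(\beta)\) with \(\beta\in S\).

\begin{lemma}[Directions attached to subsets]
\label{lem:directions}
If \(S\subseteq\mathcal B\) and \(|S|=\ell+1\), there is a unique
\(v_S\in L_S\) whose coordinates \(0,\ldots,\ell-1\) vanish and whose
coordinate \(\ell\) is one.  If \(|S|=\ell+2\) and \(S',S''\) are distinct
subsets of \(S\) of size \(\ell+1\), then \(v_{S''}-v_{S'}\) is a nonzero
multiple of \(v_S\).
\end{lemma}

\begin{proof}
Up to the order of its rows, the matrix
\((\beta^{(r)})_{0\leq r<|S|,\ \beta\in S}\) is the Moore matrix of the
\(\F_p\)-independent elements \(\beta^{(|S|-1)}\).  It is therefore
invertible~\cite[Lemma~3.51]{LN}.  Thus the vectors \(u(\beta)\),
\(\beta\in\mathcal B\), are linearly independent, and projection onto the
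first \(|S|\) coordinates is an isomorphism on \(L_S\).  This proves the
first assertion.

The vector \(v_{S''}-v_{S'}\) lies in \(L_S\) and its coordinates
\(0,\ldots,\ell\) vanish, so it is a multiple of \(v_S\).  If it were zero,
then \(v_{S'}\) would lie in \(L_{S'}\cap L_{S''}=L_{S'\cap S''}\).  Since
\(|S'\cap S''|=\ell\) and the first \(\ell\) coordinates of \(v_{S'}\)
vanish, this would force \(v_{S'}=0\).
\end{proof}

\subsection{The moments of a cluster}

A cluster will consist of \(p\) terms at the positions \(y+t\rho a\), with
\(a\in\F_p\).  To describe its effect in both parities at once, put
\[
 (\nu,e,E)\eqdef
 \begin{cases}
  \bigl(2p,\ 2p-2,\ \{0,\ldots,2p-2\}\setminus\{p-1\}\bigr),&p\text{ odd},\\
  \bigl(2,\ 1,\ \{0,1\}\bigr),&p=2.
 \end{cases}
\]
In both cases \(e=\max E\), \(e<2p\), \(p\nmid e\), and
\begin{equation}
\label{eq:power-sums}
        \sum_{a\in\F_p}a^j=0\quad(j\in E\setminus\{e\}),
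        \qquad
        \sum_{a\in\F_p}a^e=-1.
\end{equation}
Write \(g(y+z)=\sum_jg^{[j]}(y)z^j\).  Then
\begin{equation}
\label{eq:missing}
        g^{[j]}=0\qquad(g\in U_\ell,\ 0\leq j<\nu,\ j\notin E).
\end{equation}
This is vacuous for \(p=2\).  For odd \(p\), each \(g\in U_\ell\) is a
derivative \(f'\), so \(g^{[j]}=(j+1)f^{[j+1]}\), and the indices in question
have \(j+1\in\{p,2p\}\).

The next lemma chooses the radii of \(M\) clusters so that their
contributions at one level can cancel.

\begin{lemma}[Balancing the clusters]
\label{lem:balance}
Let \(D_\ell\leq2pM-3\), let \(y_1,\ldots,y_M\in F\) be distinct, and let
\(\lambda_1,\ldots,\lambda_M\in F^*\).  If \(|F|\) is large in terms of
\(p\) and \(M\), there are \(\rho_i\in F^*\) and \(\mu_{ij}\in F\), for
\(1\leq i\leq M\) and \(j\in E\), such that \(\mu_{ie}=-\lambda_i\rho_i^e\)
and
\[
        \sum_{i=1}^M\sum_{j\in E}\mu_{ij}\,g^{[j]}(y_i)=0
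        \qquad(g\in U_\ell).
\]
Moreover, if \(g\in U_\ell\) and \(g^{[j]}(y_i)=0\) for all \(i\) and all
\(j\in E\), then \(g=0\).
\end{lemma}

\begin{proof}
Put \(P\eqdef\prod_i(y-y_i)\) and \(P_i\eqdef P/(y-y_i)\).  Let \(h\eqdef1\)
if \(p=2\).  If \(p\) is odd, let \(h\eqdef y^2+\sigma y\), where
\(\sigma\in F\) will be chosen below.  The hypothesis on \(D_\ell\) gives
\[
        \deg(gh)\leq\nu M-2\qquad(g\in U_\ell).
\]
Hence the residues of \(gh\,dy/P^\nu\) at the points \(y_i\) sum to zero.  By
\eqref{eq:missing}, the residue at \(y_i\) equals
\(\sum_{j\in E}\mu_{ij}g^{[j]}(y_i)\), where \(\mu_{ij}\) is the coefficient
of \(z^{\nu-1-j}\) in the power series \(h(y_i+z)/P_i(y_i+z)^\nu\).

If \(p=2\), then \(\mu_{ie}=P_i(y_i)^{-2}\), and we take
\(\rho_i\eqdef\mu_{ie}/\lambda_i\).  If \(p\) is odd, then \(P_i^\nu\) has
zero derivative, so
\[
        \mu_{ie}=\frac{\sigma+2y_i}{P_i(y_i)^{2p}}.
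\]
By Lemma~\ref{lem:powers}, we can choose \(\sigma\) so that each
\(-\mu_{ie}/\lambda_i\) is a nonzero \(e\)-th power \(\rho_i^e\).

For the last assertion, \eqref{eq:missing} shows that \(P^\nu\) divides
\(g\).  Since \(\deg g<\nu M\), this gives \(g=0\).
\end{proof}

\subsection{Adding one level}

We can now replace \(M\) terms of a regular \((\ell+1)\)-relation by
clusters.  The internal parameters of the clusters control level \(\ell\).
Their amplitudes and positions continue to control the higher levels.

\begin{proposition}[Splitting terms into clusters]
\label{prop:split}
Let \(0\leq\ell<\kappa\), and let \((\lambda_i,y_i,v_i)_{1\leq i\leq K}\) be
a regular \((\ell+1)\)-relation.  Let \(M\leq K\) satisfy
\(D_\ell\leq2pM-3\).  Assume that \(y_1,\ldots,y_M\) are distinct and that
\[
        v_i=v_i''-v_i'\qquad(1\leq i\leq M),
\]
where \(v_i'\) and \(v_i''\) vanish in the coordinates below \(\ell\) and
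equal one in coordinate \(\ell\).

If \(|F|\) is large in terms of \(p\), \(\delta\), and \(K\), then there is
a regular \(\ell\)-relation consisting of the following terms.
\begin{enumerate}
\item For each \(i\leq M\), one term of direction \(v_i''\) and \(p-1\) terms
      of direction \(v_i'\).  These \(pM\) terms have distinct positions.
\item For each \(i>M\), one term of direction \(v_i\).
\end{enumerate}
\end{proposition}

\begin{proof}
For \(i\leq M\), put \(v_{i0}\eqdef v_i''\) and \(v_{ia}\eqdef v_i'\) for
\(a\in\F_p^*\).  Then
\begin{equation}
\label{eq:direction-sum}
        \sum_{a\in\F_p}v_{ia}=v_i.
\end{equation}
We write \(v_{ia,r}\) for coordinate \(r\) of \(v_{ia}\).  We look for the
new terms in the form
\begin{equation}
\label{eq:new-terms}
 (b_{ia},\ Y_i+tz_{ia},\ v_{ia})\quad(i\leq M,\ a\in\F_p),
 \qquad
 (b_i,\ Y_i,\ v_i)\quad(i>M).
\end{equation}
Introduce further variables \(w_{ij}\) for \(i\leq M\) and \(j\in E\), and
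consider the polynomials
\begin{align*}
 A_{ij}&\eqdef\sum_ab_{ia}z_{ia}^j-t^{e-j}w_{ij},\\
 B_g&\eqdef\sum_{i\leq M}\Bigl(\sum_{j\in E}w_{ij}\,g^{[j]}(Y_i)
       +\sum_{j>e}t^{j-e}g^{[j]}(Y_i)\sum_ab_{ia}z_{ia}^j\Bigr)
       &&(g\in U_\ell),\\
 C_{r,g}&\eqdef\sum_{i\leq M}\sum_ab_{ia}v_{ia,r}\,g(Y_i+tz_{ia})
       +\sum_{i>M}b_iv_{i,r}\,g(Y_i)
       &&(r>\ell,\ g\in U_r).
\end{align*}
The polynomials \(C_{r,g}\) are the left-hand sides of
\eqref{eq:linear-relation} for the terms~\eqref{eq:new-terms} at the levels
above \(\ell\).  By Taylor expansion and~\eqref{eq:missing}, the left-hand
side at level \(\ell\) is
\begin{equation}
\label{eq:level-identity}
 \sum_{i\leq M}\sum_ab_{ia}\,g(Y_i+tz_{ia})
 =t^eB_g+\sum_{i\leq M}\sum_{j\in E}t^jg^{[j]}(Y_i)A_{ij}.
\end{equation}

\smallskip
\noindent\emph{A solution with \(t=0\).}
Take \(\rho_i\) and \(\mu_{ij}\) from Lemma~\ref{lem:balance}, and put
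\[
 t=0,\quad Y_i=y_i,\quad b_i=\lambda_i,\quad b_{ia}=\lambda_i,\quad
 z_{ia}=\rho_ia,\quad w_{ij}=\mu_{ij}.
\]
The \(A_{ij}\) vanish by~\eqref{eq:power-sums}, and the \(B_g\) vanish by
Lemma~\ref{lem:balance}.  The \(C_{r,g}\) vanish
by~\eqref{eq:direction-sum} and the given \((\ell+1)\)-relation.

\smallskip
\noindent\emph{The Jacobian at this solution.}
We claim that the gradients of these polynomials, taken with respect to all
variables except \(t\), are linearly independent.  A linear combination of
the polynomials is specified by a tuple \((g_r)_{r\geq\ell}\) with
\(g_r\in U_r\) and by scalars \(\omega_{ij}\).  Put
\(W_i(z)\eqdef\sum_{j\in E}\omega_{ij}z^j\).  At \(t=0\), the combination is
\[
\begin{aligned}
 \sum_{i\leq M}\Bigl(&\sum_ab_{ia}W_i(z_{ia})-\omega_{ie}w_{ie}
       +\sum_{j\in E}w_{ij}\,g_\ell^{[j]}(Y_i)
       +\sum_ab_{ia}\sum_{r>\ell}v_{ia,r}\,g_r(Y_i)\Bigr)\\
 &+\sum_{i>M}b_i\sum_{r>\ell}v_{i,r}\,g_r(Y_i).
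\end{aligned}
\]
Suppose that its gradient vanishes at our solution.

The derivatives with respect to \(z_{ia}\) give \(W_i'(\rho_ia)=0\).
Multiplying by \(\rho_ia\), summing over \(a\), and
using~\eqref{eq:power-sums}, we obtain \(e\,\omega_{ie}\rho_i^e=0\).  Since
\(p\nmid e\), it follows that \(\omega_{ie}=0\).  The derivatives with
respect to \(w_{ij}\) now give \(g_\ell^{[j]}(y_i)=0\) for all \(i\leq M\)
and \(j\in E\).  Hence \(g_\ell=0\) by Lemma~\ref{lem:balance}.

The derivatives with respect to \(b_{ia}\) give
\begin{equation}
\label{eq:b-derivative}
        W_i(\rho_ia)+\sum_{r>\ell}v_{ia,r}\,g_r(y_i)=0.
\end{equation}
By~\eqref{eq:power-sums}, we have
\(\sum_aW_i(\rho_ia)=-\omega_{ie}\rho_i^e=0\).  Summing
\eqref{eq:b-derivative} over \(a\) and using~\eqref{eq:direction-sum}
therefore yields
\[
        \sum_{r>\ell}v_{i,r}\,g_r(y_i)=0
\]
for \(i\leq M\).  For \(i>M\), the same equation comes from the derivative
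with respect to \(b_i\).  Since \(g_\ell=0\), the derivative with respect to
\(Y_i\) gives
\[
        \lambda_i\sum_{r>\ell}v_{i,r}\,g_r'(y_i)=0
\]
for every \(i\).  The given relation is regular, so \(g_r=0\) for all
\(r>\ell\).  Now~\eqref{eq:b-derivative} shows that \(W_i\) and \(W_i'\) both
vanish at the \(p\) distinct points \(\rho_ia\).  As \(\deg W_i\leq e<2p\),
we conclude that \(W_i=0\).  This proves the claim.

\smallskip
\noindent\emph{A solution with \(t\neq0\).}
Let \(\Psi\) be the product of all \(b_i\) and \(b_{ia}\), all differences
\(z_{ia}-z_{ia'}\) with \(a\neq a'\), and all differences
\((Y_i+tz_{ia})-(Y_{i'}+tz_{i'a'})\) with distinct \(i,i'\leq M\).  It is
nonzero at the solution above.  Lemma~\ref{lem:deform} gives a solution over
\(F\) with \(t\Psi\neq0\) at which the gradients remain independent.
By~\eqref{eq:level-identity}, the terms~\eqref{eq:new-terms} form an
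\(\ell\)-relation.  The positions of its \(pM\) cluster terms are distinct.

It remains to check regularity.  Suppose that \((g_r)_{r\geq\ell}\)
satisfies~\eqref{eq:linear-regular} for the new terms, and keep \(t\) fixed.
Let \(\Lambda\) be the sum over \(r\geq\ell\) of the left-hand sides
of~\eqref{eq:linear-relation} with \(g=g_r\).  By~\eqref{eq:linear-regular},
the gradient of \(\Lambda\) vanishes at our solution.  The \(A_{ij}\) also
vanish there, so~\eqref{eq:level-identity} gives
\[
 0=\nabla\Lambda
 =t^e\,\nabla B_{g_\ell}+\sum_{r>\ell}\nabla C_{r,g_r}
  +\sum_{i\leq M}\sum_{j\in E}t^jg_\ell^{[j]}(Y_i)\,\nabla A_{ij}.
\]
The gradients are independent and \(t\neq0\).  Hence every \(g_r\) is zero.
\end{proof}

\subsection{Counting the terms}

Each level supplies slightly more terms than the next step needs.  We leave
the surplus terms unsplit and express them through the vectors \(u(\beta)\)
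at the end.  This keeps the rounding loss polynomial in \(\kappa\).

\begin{proposition}[A short linearized relation]
\label{prop:short}
For large \(F\), there is a regular \(0\)-relation with \(K\) terms, all of
whose directions have the form \(u(\beta)\) with \(\beta\in\mathcal B\), such
that
\[
        2K\leq\delta+1+p\kappa(\kappa+1).
\]
\end{proposition}

\begin{proof}
Put \(M_\ell\eqdef\lceil(D_\ell+3)/(2p)\rceil\), so that
\begin{equation}
\label{eq:M-bounds}
        D_\ell+3\leq2pM_\ell\leq D_\ell+2p+2.
\end{equation}
Since \((D_\ell-p+1)/p\leq D_{\ell+1}\leq D_\ell/p\), we obtain
\[
 \frac{D_\ell+3}{2p}
 \leq\frac{D_\ell+2p+1}{2p}
 \leq pM_{\ell+1}
 \leq\frac{D_\ell}{2p}+p+1.
\]
As \(pM_{\ell+1}\) is an integer, it follows that
\begin{equation}
\label{eq:surplus}
        0\leq pM_{\ell+1}-M_\ell\leq p.
\end{equation}

Say that a term has \emph{type \(r\)} if its direction is \(v_S\) for some
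\(S\subseteq\mathcal B\) with \(|S|=r+1\).  We show by descending induction
on \(\ell\) that there is a regular \(\ell\)-relation consisting of
\(pM_\ell\) terms of type \(\ell\) with distinct positions, together with at
most \(p\) terms of each type \(r>\ell\).

For \(\ell=\kappa-1\), start with \(M_{\kappa-1}\) terms of direction zero at
distinct positions.  Apply Proposition~\ref{prop:split} with
\(v_i'=v_i''=v_{\mathcal B}\).

Now let \(\ell<\kappa-1\).  By~\eqref{eq:surplus}, we can select \(M_\ell\)
of the \(pM_{\ell+1}\) terms of type \(\ell+1\), leaving at most \(p\) of
them.  Multiplying a direction by a nonzero scalar and dividing its amplitude
by the same scalar preserves the relation and its regularity.  By
Lemma~\ref{lem:directions}, we may therefore write each selected direction as
\(v_{S''}-v_{S'}\) with \(|S'|=|S''|=\ell+1\).
Proposition~\ref{prop:split} completes the induction.

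Consider the resulting \(0\)-relation.  Expand the direction of each term
\((\lambda,y,v_S)\) as \(v_S=\sum_{\beta\in S}\gamma_\beta u(\beta)\), and
replace the term by the terms \((\gamma_\beta\lambda,y,u(\beta))\) with
\(\gamma_\beta\neq0\).  The equations~\eqref{eq:linear-relation} are
unchanged.  A tuple satisfying~\eqref{eq:linear-regular} for the new terms
also satisfies it for the old ones, so the relation remains regular.  A term
of type \(r\) produces at most \(r+1\) terms.  By~\eqref{eq:M-bounds},
\[
 2K\leq2pM_0+2p\sum_{r=1}^{\kappa-1}(r+1)
 \leq D+2+p\kappa(\kappa+1).
 \qedhere
\]
\end{proof}

\section{From linearized relations to columns}
\label{sec:columns}

We now realize each term by two columns.  In characteristic two, this
requires \(\kappa\) auxiliary terms.

\begin{proposition}[Realization by pairs of columns]
\label{prop:columns}
Let \((\lambda_i,y_i,u(\beta_i))_{1\leq i\leq K}\) be a regular
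\(0\)-relation with \(\beta_i\in\mathcal B\).  If \(|F|\) is large in terms
of \(p\), \(\delta\), and \(K\), then there is a regular relation over \(F\)
of length \(2K\) when \(p\) is odd, and of length \(2K+2\kappa\) when
\(p=2\).
\end{proposition}

\begin{proof}[Proof for odd \(p\)]
Consider the polynomial equations
\[
 \sum_{i=1}^K\beta_i^{(\ell)}\,\frac{(Y_i+tb_i)^j-Y_i^j}{t}=0
 \qquad\bigl((\ell,j)\in J\bigr).
\]
At \(t=0\), they are the equations~\eqref{eq:linear-relation} for the basis
\(jy^{j-1}\) of \(U_\ell\).  Thus \(t=0\), \(b_i=\lambda_i\), \(Y_i=y_i\) is
a solution at which the Jacobian with respect to \((b,Y)\) has rank \(|J|\).
Lemma~\ref{lem:deform} gives such a solution over \(F\) with \(t\neq0\).

The coefficients of the \(2K\) pairs
\[
        (\beta_i,\ Y_i+tb_i),\qquad(-\beta_i,\ Y_i)
\]
sum to zero, so these pairs form a relation.  For fixed \(t\neq0\), the
passage from \((b,Y)\) to the locators is an invertible linear change of
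variables.  The relation is therefore regular.
\end{proof}

For \(p=2\), the position of a term corresponds to the product of its two
locators.  We must then make the associated quadratics split over \(F\)
simultaneously.  This case is proved in Appendix~\ref{sec:two}.

\section{Proof of the main theorem and outlook}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large \(F\), Propositions~\ref{prop:short} and~\ref{prop:columns} give a
regular relation of length
\[
 w\leq\delta+1+p\kappa(\kappa+1)+2\kappa\leq\delta+p(\kappa+1)^2,
\]
where we used \(2\kappa+1\leq p(\kappa+1)\).  By
Proposition~\ref{prop:reduction}, every element of \(F^J\) is the syndrome of
a word of weight at most \(w\).  Since the code is the kernel of the additive
map \(\Phi\), every coset contains such a word.  This proves the upper bound.

For the lower bound, use \(q\nmid D\) to write \(D=p^\ell j\) with
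\((\ell,j)\in J\).  Let \(s\in F^J\) be nonzero only in this coordinate.  We
have just seen that \(s\) is the syndrome of some coset.
By~\eqref{eq:levels}, every word \(c\) in that coset is nonzero and satisfies
\[
        \sum_{x\in H}c_xx^i=0\qquad(1\leq i\leq D-1).
\]
The BCH bound gives \(\wt(c)\geq D=\delta-1\).
\end{proof}

The checks with exponent divisible by \(p\) thus cost only a bounded number
of extra columns, although they form a positive proportion of all checks when
\(k\geq2\).  The term \(p(\kappa+1)^2\) comes mainly from rounding at each
level, and we have no example showing that it must grow.  It remains open
whether long primitive codes satisfy \(R\leq\delta\) over every finite field.
The threshold \(m_0\) is effective, but we have not tried to optimize it.
Extending the theorem to Goppa codes with an arbitrary Goppa polynomial would
require a substitute for the scaling of locators in
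Proposition~\ref{prop:reduction}.

\appendix
\numberwithin{equation}{section}

\section{Ramification details in characteristic two}
\label{sec:two}

This appendix proves Proposition~\ref{prop:columns} for \(p=2\).  We show
that the quadratic covers attached to different terms are independent because
each has its own branch divisor.  This way of splitting several polynomials
at once is standard; it is applied to BCH covering problems in~\cite{EZ}.
The auxiliary terms serve to produce the required divisors.

Define polynomials \(T_j(a,y)\) over \(\F_2\) by
\[
        T_0\eqdef0,\qquad T_1\eqdef a,\qquad
        T_j\eqdef aT_{j-1}+yT_{j-2}.
\]
Then \(T_j(x+x',xx')=x^j+(x')^j\).  Every \(T_j\) is divisible by \(a\), and
the recurrence gives
\begin{equation}
\label{eq:dickson}
        T_j(a,y)\equiv ay^{(j-1)/2}\pmod{a^2}\qquad(j\text{ odd}).
\end{equation}

Put \(K'\eqdef K+\kappa\), and let \(\beta_{K+1},\ldots,\beta_{K'}\) list the
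elements of \(\mathcal B\).  We call the indices \(i>K\) \emph{auxiliary}.
Let \(V\) be the zero set, in the variables \(t\) and \(b_i,Y_i\) with
\(i\leq K'\), of the polynomials
\begin{equation}
\label{eq:two-system}
        \sum_{i=1}^{K'}\beta_i^{(\ell)}\,\frac{T_j(tb_i,Y_i)}{t}
        \qquad\bigl((\ell,j)\in J\bigr).
\end{equation}
Let \(V^\circ\subseteq V\) be the open set where their Jacobian with respect
to \((b,Y)\) has rank \(|J|\).  Each point of \(V^\circ\) is smooth and lies
on a unique component of \(V\).

By~\eqref{eq:dickson}, the system at \(t=0\) is~\eqref{eq:linear-relation},
with zero amplitudes now allowed.  Hence \(V^\circ\) contains the rational
point \(\xi_0\) given by
\[
 t=0,\qquad (b_i,Y_i)=(\lambda_i,y_i)\quad(i\leq K),\qquad
 (b_i,Y_i)=(0,0)\quad(i>K).
\]
Let \(X\) be the geometric component of \(V\) through \(\xi_0\).  As in
Lemma~\ref{lem:deform}, it is defined over \(F\).  Write \(\overline F(X)\)
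for its function field over an algebraic closure of \(F\).

\begin{lemma}[A branch divisor for each term]
\label{lem:divisor}
For each \(i\leq K'\), there is a prime divisor \(\Delta_i\) of \(X\) meeting
\(V^\circ\) with the following properties.
\begin{enumerate}
\item The function \(b_i\) vanishes to order one along \(\Delta_i\).
\item None of the functions \(t\) and \(b_{i'}\), \(i'\neq i\), vanishes
      identically on \(\Delta_i\).
\item The restriction of \(Y_i\) is not a square in
      \(\overline F(\Delta_i)\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a point \(\xi_i\in X\cap V^\circ\) with \(t=b_i=0\) at which
the terms of nonzero amplitude form a regular \(0\)-relation.  If \(i\) is
auxiliary, take \(\xi_i=\xi_0\).

Otherwise, let \(n\) be the auxiliary index with \(\beta_n=\beta_i\).
Starting from \(\xi_0\), vary \(Y_n\) while keeping \(b_n=0\).  This
describes a line in \(V^\circ\), and we stop at \(Y_n=y_i\).  Next, follow
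the line
\[
        (b_i,b_n)=(\lambda_i+\tau,\ \tau),\qquad\tau\in\overline F.
\]
The two terms have the same position and direction, and the sum of their
amplitudes is constant.  The line therefore lies in \(V\).  At least one of
the two amplitudes is nonzero, so the Jacobian columns of these two terms
span the same space as those of the original \(i\)-th term.  Thus this line
also lies in \(V^\circ\).  Both lines are contained in \(X\), since
components of \(V\) do not meet inside \(V^\circ\).  Let \(\xi_i\) be the
point with \(\tau=\lambda_i\).  Its terms of nonzero amplitude are exactly
those of the given relation.

At \(\xi_i\), the Jacobian has full rank already in the variables of the
terms of nonzero amplitude.  Consequently, \(t\) and the variables
\(b_{i'},Y_{i'}\) of all terms of zero amplitude, after subtraction of their
values at \(\xi_i\), are part of a system of local coordinates on \(X\).  Let
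\(\Delta_i\) be the prime divisor given near \(\xi_i\) by \(b_i=0\).  The
first property is immediate.  The second holds because each function in
question is either nonzero at \(\xi_i\) or another local coordinate.
Finally, \(dY_i\neq0\) on \(\Delta_i\), whereas a square has zero
differential.
\end{proof}

\begin{lemma}[Independence of the quadratic covers]
\label{lem:AS}
If \(I\subseteq\{1,\ldots,K'\}\) is nonempty, there is no
\(\varphi\in\overline F(X)\) such that
\[
        \varphi^2+\varphi=\sum_{i\in I}\frac{Y_i}{(tb_i)^2}.
\]
\end{lemma}

\begin{proof}
Suppose that \(\varphi\) exists, and choose \(i\in I\).  By
Lemma~\ref{lem:divisor}, the \(i\)-th summand has a pole of order two along
\(\Delta_i\), and the other summands have no pole there.  Hence \(\varphi\)
has a simple pole along \(\Delta_i\).  Multiplying the equation by
\((tb_i)^2\) and restricting to \(\Delta_i\) gives
\((tb_i\varphi)^2=Y_i\) in \(\overline F(\Delta_i)\).  This contradicts the
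third property in Lemma~\ref{lem:divisor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:columns} for \(p=2\)]
Choose a maximal minor \(\Theta\) of the Jacobian with respect to \((b,Y)\)
that is nonzero at \(\xi_0\).  Let \(X'\subseteq X\) be the subset where
\(\Psi\eqdef t\,b_1\cdots b_{K'}\Theta\) is nonzero.  It is open in \(V\).
It is nonempty because no factor of \(\Psi\) vanishes identically on \(X\).

The equations
\begin{equation}
\label{eq:quadratics}
        x_i^2+tb_ix_i=Y_i\qquad(1\leq i\leq K')
\end{equation}
define a finite \'etale cover of \(X'\) of degree \(2^{K'}\).  Dividing the
\(i\)-th equation by \((tb_i)^2\) turns it into an Artin--Schreier equation
with right-hand side \(Y_i/(tb_i)^2\).  By Lemma~\ref{lem:AS}, these
equations generate a field extension of \(\overline F(X)\) of degree
\(2^{K'}\).  The cover is therefore absolutely irreducible.  Its closure is a
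component, defined over \(F\), of the zero set of~\eqref{eq:two-system}
and~\eqref{eq:quadratics}.  Lemma~\ref{lem:LW} gives an \(F\)-rational point
on it with \(\Psi\neq0\).

Put \(x_i'\eqdef x_i+tb_i\), so that \(x_i+x_i'=tb_i\) and \(x_ix_i'=Y_i\).
By~\eqref{eq:two-system}, the \(2K'\) pairs
\[
        (\beta_i,x_i),\qquad(\beta_i,x_i')
\]
form a relation.  For fixed \(t\), the map
\((x_i,x_i')\mapsto(b_i,Y_i)\) has Jacobian determinant
\((x_i+x_i')/t=b_i\neq0\).  Since \(\Theta\neq0\), the relation is regular.
\end{proof}

\end{document}
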